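# A short proof of stability and propagation of chaos for the Boltzmann equation with moderately soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Xu proved a weak–strong stability estimate for the homogeneous Boltzmann equation with moderately soft potentials, and a rate of convergence for Nanbu's particle system. We give a short proof of both theorems, based on Kantorovich duality and one pointwise inequality. It needs no stochastic calculus, no probabilistic representation of weak solutions, and no regularity estimate for empirical measures. It also improves the rate in $N$ to the optimal $N^{-1/2}$, under a weaker moment assumption. As a by-product, we obtain the rate $N^{-1/3}$ for Kac's system.

## 1. Introduction

### Setting

Fix $\gamma\in(-1,0)$ and $\nu\in(0,1)$ with $\gamma+\nu>0$. The collision kernel is given by $B(r,\theta)\sin\theta=r^\gamma\beta(\theta)$. Here $\beta$ is measurable, vanishes on $[\pi/2,\pi]$, and satisfies
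$$c_0\theta^{-1-\nu}\le\beta(\theta)\le c_1\theta^{-1-\nu}\quad\text{on }(0,\pi/2),\qquad 0<c_0<c_1 .$$
Let $H(\theta)=\int_\theta^{\pi/2}\beta$ and $G=H^{-1}:[0,\infty)\to(0,\pi/2]$. Constants $C$ depend only on the kernel, unless a subscript indicates more.

For $X\in\mathbb R^3$ and a unit vector $e\perp X$, put
$$a(X,\theta,\omega)=-\frac{1-\cos\theta}{2}X+\frac{\sin\theta}{2}\Big(|X|\,e\cos\omega+(X\times e)\sin\omega\Big).\tag{1}$$
Changing $e$ only shifts the angle $\omega$. A collision with $v_*$ changes $v$ into $v'=v+a(v-v_*,\theta,\omega)$, and $|v'|^2\le|v|^2+|v_*|^2$.

For $K\in[1,\infty]$ and Lipschitz $\phi$, define
$$A^K\phi(v,v_*)=|v-v_*|^\gamma\int_0^{\pi/2}\!\!\int_0^{2\pi}[\phi(v')-\phi(v)]\,\mathbf 1_{\{|v-v_*|^\gamma H(\theta)\le K\}}\,\beta(\theta)\,d\omega\,d\theta,$$
with $A^K\phi(v,v)=0$. Set $L_g^K\phi(v)=\int A^K\phi(v,v_*)\,g(dv_*)$. We omit $K$ when $K=\infty$. On functions of several velocities, $L^K_{g,i}$ denotes $L_g^K$ acting on the $i$-th velocity.

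Write $m_q(f)=\int|v|^q\,df$. Let $\mathcal P_2$ be the set of probability measures with $m_2<\infty$, and let $W_2$ be the quadratic Wasserstein distance. A **weak solution** is a measurable family $(f_t)_{t\ge0}$ in $\mathcal P_2(\mathbb R^3)$ with constant momentum and energy such that, for all bounded Lipschitz $\phi$ and all $t$,
$$\int\phi\,df_t=\int\phi\,df_0+\int_0^t\!\!\int L_{f_s}\phi\,df_s\,ds.\tag{2}$$

For $y\in(\mathbb R^3)^N$, let $\mu_y=\frac1N\sum_i\delta_{y_i}$. **Nanbu's system** with cutoff $K\in[1,\infty)$ is the Markov jump process $(V_t)$ on $(\mathbb R^3)^N$ with initial law $f_0^{\otimes N}$ and generator
$$\mathcal L_{N,K}\Psi(y)=\sum_{i=1}^N L^K_{g,i}\Psi(y)\Big|_{g=\mu_y}.$$
These are the definitions of [16].

### Previous results

Let $f_0$ have finite entropy and $m_q(f_0)<\infty$, where $q\ge2$ and $q>\gamma^2/(\gamma+\nu)$. Fournier and Mouhot [9] constructed a weak solution $f\in L^1_{\rm loc}([0,\infty),L^p)$, for a range of exponents $p>3/(3+\gamma)$, and proved uniqueness in that class. Xu's main theorems [16, Theorems 1.3 and 1.4 of the arXiv version] concern this solution.

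**(X1)** For every weak solution $g$,
$$W_2^2(f_t,g_t)\le W_2^2(f_0,g_0)\exp\Big(C_p\int_0^t(1+\|f_s\|_{L^p})\,ds\Big).$$

**(X2)** If moreover $q>6$, Nanbu's system satisfies
$$\sup_{t\le T}\mathbb E\,W_2^2(\mu_{V_t},f_t)\le C_{T,q,f}\Big(N^{-(1-6/q)(2+2\gamma)/3}+K^{1-2/\nu}+N^{-1/2}\Big).$$

Xu's proof follows the strategy of Fournier and Hauray [6] for the Landau equation. It has two long steps.

- For (X1), an arbitrary weak solution is represented by a Poisson-driven SDE, using mollification, martingale problems and tightness. This step was later made into a general theorem [10].
- For (X2), the $L^p$ norm of a mollified empirical measure is bounded at all times with high probability. This uses a time grid, separate estimates for small and large jumps, and concentration inequalities.

I know of no other proof of these theorems, and of no improvement of (X2).

For Kac's binary system with initial data of finite Fisher information, Fournier and Mischler [8] proved convergence without a rate. Liu, Xu and Zhang [13] then obtained a rate $N^{-1/3}+N^{-\ell(q,\gamma)}$ for $q>8/(1+\gamma)$, with an explicit $\ell(q,\gamma)>0$. They shorten the second step above by using the Fisher information, which (X2) does not assume.

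### What is new

Define
$$\Lambda(f)=\sup_{w\in\mathbb R^3}\int|w-v|^\gamma f(dv),\qquad \varepsilon_N(f)=\int W_2^2(\mu_x,f)\,f^{\otimes N}(dx).$$
Thus $\varepsilon_N(f)$ is the error made by $N$ independent samples from $f$.

**Theorem 1.** *Let $f$ be a weak solution such that $I(t):=\int_0^t\Lambda(f_s)\,ds<\infty$ for all $t$.*

*(a) For every weak solution $g$ and every $t\ge0$,*
$$W_2^2(f_t,g_t)\le e^{CI(t)}\,W_2^2(f_0,g_0).$$

*(b) For all $N\ge1$, $K\in[1,\infty)$ and $T>0$, Nanbu's system satisfies*
$$\sup_{t\le T}\mathbb E\,W_2^2(\mu_{V_t},f_t)\le Ce^{CI(T)}\Big(\sup_{t\le T}\varepsilon_N(f_t)+T\big(1+m_2(f_0)\big)K^{1-2/\nu}\Big).$$
*If $m_q(f_0)<\infty$ for some $q>4$, the right side is at most $C_{T,q,f}\,(N^{-1/2}+K^{1-2/\nu})$.*

For $p>3/(3+\gamma)$, Hölder's inequality on $\{|w-v|\le1\}$ gives $\Lambda(f)\le1+C_p\|f\|_{L^p}$. So Theorem 1 contains (X1) and (X2). It also removes the first error term of (X2) and lowers $q>6$ to $q>4$.

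The order $N^{-1/2}$ is optimal, already at $t=0$. Indeed, let $f_0$ be uniform on two unit balls at distance one from each other. Then $\varepsilon_N(f_0)\ge\mathbb E|\mathrm{Bin}(N,\frac12)/N-\frac12|\ge cN^{-1/2}$.

Each of the two long steps is replaced by a short argument.

1. We differentiate the transport cost between two laws by testing their equations against Kantorovich potentials (Lemma 3). No coupled processes are constructed.
2. The obstacle in (X2) is that $\frac1N\sum_i|x_i-v_*|^\gamma$ is unbounded in $v_*$. We show that in this weight, $x_i$ may be replaced by *any* point $w$ at the price $|x_i-w|^2$ (Lemmas 1 and 2). Transporting $\mu_x$ onto $f$ then turns the sum into an integral against $f$. The total price is $W_2^2(\mu_x,f)$, the sampling error that is present anyway.

The second argument is the main new idea. Several other ingredients are known:

- Differentiation through Kantorovich potentials appears in Alfonsi, Corbetta and Jourdain [1].
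- Direct $W_2$ comparison of an $N$-particle law with $f_t^{\otimes N}$ appears in Golse, Mouhot and Paul [11].
- The matching of collision angles comes from Tanaka [14] and Fournier–Guérin [4], and the optimal matching of collision partners from [3, 7].
- Estimates of the type (8) below appear in [16, 13].
- Hauray and Jabin [12] compare singular sums with integrals by means of $W_\infty$.

### Results used without proof

We use two general facts, neither of which concerns the Boltzmann equation.

**Duality** [15, Theorem 5.10]. Let $k$ be a bounded Lipschitz cost on $\mathbb R^d\times\mathbb R^d$, and let $F,\tilde F$ be probability measures on $\mathbb R^d$. Then
$$\min_\Pi\int k\,d\Pi=\max_{\Phi,\Psi}\Big(\int\Phi\,dF+\int\Psi\,d\tilde F\Big),$$
and both extrema are attained. The minimum is over couplings of $F$ and $\tilde F$. The maximum is over bounded $\Phi,\Psi$ with $\Phi(x)+\Psi(y)\le k(x,y)$ and Lipschitz constants at most $\mathrm{Lip}(k)$. (The maximizers can be taken to be $k$-transforms, which have these properties.)

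**Sampling** [5, Theorem 1]. For a probability measure $f$ on $\mathbb R^3$ and $q>4$,
$$\varepsilon_N(f)\le C_q\,m_q(f)^{2/q}N^{-1/2}.\tag{3}$$

## 2. Comparing two collisions

From (1),
$$|a|=|X|\sin\tfrac\theta2,\qquad|\partial_\theta a|=\tfrac12|X|,\qquad\frac1{2\pi}\int_0^{2\pi}a\,d\omega=-X\sin^2\tfrac\theta2.\tag{4}$$
Since $H(\theta)\le c_1\theta^{-\nu}/\nu$, we have $H\le C\beta$ on $(0,\pi/2)$ and $G(z)\le Cz^{-1/\nu}$. In particular $b:=\int_0^\infty G<\infty$.

Put $\theta_X=G(z|X|^{-\gamma})$ and $c_X=a(X,\theta_X,\omega)$. These are functions of $(z,\omega)\in(0,\infty)\times[0,2\pi)$, and $\iint$ denotes integration over this set. The substitution $z=|X|^\gamma H(\theta)$ gives
$$A^K\phi(v,v_*)=\iint_{z\le K}[\phi(v+c_{v-v_*})-\phi(v)].\tag{5}$$
Moreover,
$$\int_0^\infty\theta_X\,dz=b|X|^\gamma,\qquad|c_X|\le|X|,\qquad\iint|c_X|\le C|X|^{1+\gamma}.\tag{6}$$

**Lemma 1.** *Let $X,Y\in\mathbb R^3$, and define $c_X,c_Y$ using the same unit vector $e$, orthogonal to both. Then $|c_X-c_Y|\le C|X-Y|$. Moreover, for every $Z\ne0$,*
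$$\iint|c_X-c_Y|\le C\big(|X-Y|+|X-Z|\big)|Z|^\gamma.\tag{7}$$

*Proof.* Let $r=\max(|X|,|Y|)$ and $s=\min(|X|,|Y|)$. We may assume $r>0$. We first prove the pointwise bound and
$$\iint|c_X-c_Y|\le C|X-Y|\,r^\gamma.\tag{8}$$
Both claims are symmetric in $X,Y$, and both follow from (6) if $s=0$. So let $|X|=r\ge s=|Y|>0$. Then $\theta_X\le\theta_Y$.

The two terms in the large bracket of (1) are parallel and orthogonal to $e$, respectively. Hence this bracket is $1$-Lipschitz in $X$, and $|a(X,\theta,\omega)-a(Y,\theta,\omega)|\le\theta|X-Y|$. With (4), this gives
$$|c_X-c_Y|\le\theta_X|X-Y|+s(\theta_Y-\theta_X).\tag{9}$$
The pointwise bound follows, because
$$\theta_Y-\theta_X\le C\int_{\theta_X}^{\theta_Y}\frac{\beta}{H}=C\log\frac{H(\theta_X)}{H(\theta_Y)}=C|\gamma|\log\frac rs\le C\,\frac{r-s}{s}.$$
Integrating (9) and using $s^{1+\gamma}\le r^{1+\gamma}$, we get
$$\int_0^\infty|c_X-c_Y|\,dz\le b\big(|X-Y|r^\gamma+s^{1+\gamma}-sr^\gamma\big)\le2b|X-Y|r^\gamma,$$
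which proves (8).

Now drop the assumption $|X|\ge|Y|$, and let $\tau=|X-Z|$. Since $-1<\gamma<0$, $|X-Y|\le2r$ and $|Z|\le r+\tau$,
$$|X-Y|\,r^\gamma\le\frac{|X-Y|}{r}(r+\tau)^{1+\gamma}\le\big(|X-Y|+2\tau\big)(r+\tau)^\gamma\le\big(|X-Y|+2\tau\big)|Z|^\gamma.$$
So (8) implies (7). ∎

Let $\Phi,\Psi$ be bounded Lipschitz functions on $\mathbb R^d$. We call $(x,y)$ a **contact point** of $(\Phi,\Psi)$ if
$$\Phi(x')-\Phi(x)+\Psi(y')-\Psi(y)\le|x'-y'|^2-|x-y|^2\qquad\text{for all }x',y'.\tag{10}$$

**Lemma 2.** *Let $f,g\in\mathcal P_2(\mathbb R^3)$ with $\Lambda:=\Lambda(f)<\infty$. Let $K\in[1,\infty]$ and $\kappa=K^{1-2/\nu}$, so that $\kappa=0$ if $K=\infty$.*

*(a) There is a measurable $Q:\mathbb R^3\to[0,\infty]$, depending only on $f$ and $g$, with $\int Q\,df\le\Lambda W_2^2(f,g)$ and the following property. At every contact point $(v,u)$ of a pair $(\phi,\psi)$ on $\mathbb R^3$, and for every $w\in\mathbb R^3$,*
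$$L_f\phi(v)+L_g^K\psi(u)\le C\Big[\Lambda|v-u|^2+\Lambda|v-w|^2+Q(w)+\kappa\big(1+m_2(f)+|v|^2\big)\Big].$$

*(b) At every contact point $(x,y)$ of a pair $(\Phi,\Psi)$ on $(\mathbb R^3)^n$,*
$$\begin{aligned}\sum_{i=1}^n\big[L_{f,i}\Phi(x)+L^K_{g,i}\Psi(y)\big]\le{}&C\Lambda\Big[|x-y|^2+nW_2^2(\mu_x,f)+nW_2^2(f,g)\Big]\\&+C\kappa\big[n+n\,m_2(f)+|x|^2\big].\end{aligned}$$

*Proof.* (a) Fix $v_*\notin\{v,w\}$ and $u_*\in\mathbb R^3$. Put $X=v-v_*$, $Y=u-u_*$ and $\Delta=v-u$. Choose $e$ as in Lemma 1. By (5) and (10),
$$A\phi(v,v_*)+A^K\psi(u,u_*)\le\iint_{z\le K}\big(|\Delta+c_X-c_Y|^2-|\Delta|^2\big)+\iint_{z>K}\big(|\Delta+c_X|^2-|\Delta|^2\big).$$

The first integrand is at most $(2|\Delta|+|c_X-c_Y|)\,|c_X-c_Y|$, and $|X-Y|\le|\Delta|+|v_*-u_*|$. Lemma 1 with $Z=w-v_*$ therefore bounds the first integral by
$$C\big(|\Delta|^2+|v-w|^2+|v_*-u_*|^2\big)\,|w-v_*|^\gamma.$$

By (4), the second integral equals
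$$2\pi\big(|X|^2-2\Delta\cdot X\big)\int_K^\infty\sin^2\frac{\theta_X}2\,dz\le C\big(|\Delta|^2+|X|^2\big)\int_K^\infty\theta_X^2\,dz.$$
By (6) and $G(z)\le Cz^{-1/\nu}$, we have $\int_K^\infty\theta_X^2\,dz\le C\min(|X|^\gamma,\kappa|X|^{2\gamma/\nu})$. Since $0<2+2\gamma/\nu<2$, the second integral is at most
$$C|\Delta|^2|v-v_*|^\gamma+C\kappa\big(1+|v|^2+|v_*|^2\big).$$

Integrate the resulting bound on $A\phi(v,v_*)+A^K\psi(u,u_*)$ against an optimal coupling $\rho(dv_*,du_*)$ of $f$ and $g$. The excluded values of $v_*$ have measure zero, because $\Lambda<\infty$ rules out atoms. We obtain the stated inequality with
$$Q(w)=\int|v_*-u_*|^2\,|w-v_*|^\gamma\,\rho(dv_*,du_*).$$
By Fubini's theorem, $\int Q\,df\le\Lambda W_2^2(f,g)$.

(b) Write an optimal coupling of $\mu_x$ and $f$ as $\frac1n\sum_i\delta_{x_i}\otimes f^i$, with probability measures $f^i$. Then
$$\sum_i\int|x_i-w|^2f^i(dw)=nW_2^2(\mu_x,f),\qquad\sum_i\int Q\,df^i=n\int Q\,df.$$
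When the other variables are frozen, $(x_i,y_i)$ is a contact point of $\Phi$ and $\Psi$ as functions of the $i$-th velocity. Apply (a) there, integrate against $f^i(dw)$, and sum over $i$. ∎

## 3. From contact points to the Wasserstein distance

Call a family $(F_t)_{t\ge0}$ in $\mathcal P_2(\mathbb R^d)$ a **flow**, with linear generators $\mathcal L_t$, if $m_2(F_t)$ is locally bounded and, for all bounded Lipschitz $\Phi$ and all $t$,
$$\frac d{dt}\int\Phi\,dF_t=\int\mathcal L_t\Phi\,dF_t,\qquad\int|\mathcal L_t\Phi|\,dF_t\le M(t)\,\mathrm{Lip}(\Phi).$$
Here $M$ is locally bounded and independent of $\Phi$.

For two flows, $D(t)=W_2^2(F_t,\tilde F_t)$ is locally bounded. It is also lower semicontinuous, since flows are weakly continuous.

**Lemma 3.** *Let $(F_t,\mathcal L_t)$ and $(\tilde F_t,\tilde{\mathcal L}_t)$ be flows on $\mathbb R^d$, and let $\alpha,h\ge0$ be locally integrable. Suppose that for almost every $t$ there are measurable functions $S,\tilde S\ge0$ with $\int S\,dF_t+\int\tilde S\,d\tilde F_t\le h(t)$ such that*
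$$\mathcal L_t\Phi(x)+\tilde{\mathcal L}_t\Psi(y)\le\alpha(t)|x-y|^2+S(x)+\tilde S(y)\tag{11}$$
*at every contact point $(x,y)$ of every pair $(\Phi,\Psi)$. Then*
$$D(t)\le D(0)+\int_0^t\big(\alpha(s)D(s)+h(s)\big)\,ds.$$

*Proof.* We truncate the cost so that the potentials are admissible test functions. Let $\chi_R(s)=R(1-e^{-s/R})$, and let $D_R(t)$ be the optimal transport cost between $F_t$ and $\tilde F_t$ for the bounded Lipschitz cost $\chi_R(|x-y|^2)$.

The function $s-\chi_R(s)$ is nonnegative and increasing, and $|x-y|^2\le\max(4|x|^2,4|y|^2)$. So an optimal coupling $\Pi$ for $D_R(t)$ satisfies
$$D_R(t)\le D(t)\le\int|x-y|^2\,d\Pi\le D_R(t)+\eta_R(t),\tag{12}$$
where
$$\eta_R(t)=\int\big[4|x|^2-\chi_R(4|x|^2)\big]\,(F_t+\tilde F_t)(dx).$$
The functions $\eta_R$ are locally bounded uniformly in $R$, and tend to $0$ pointwise as $R\to\infty$.

By duality, $D_R$ is a supremum of functions $t\mapsto\int\Phi\,dF_t+\int\Psi\,d\tilde F_t$ that are locally Lipschitz with a common constant. Hence $D_R$ is locally Lipschitz.

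Fix $t>0$ at which $D_R$ is differentiable and the hypothesis holds. Let $\Pi$ and $(\Phi,\Psi)$ be optimal at time $t$. The function $s\mapsto D_R(s)-\int\Phi\,dF_s-\int\Psi\,d\tilde F_s$ is nonnegative and vanishes at $s=t$. Its derivative at $t$ is therefore zero:
$$D_R'(t)=\int\big[\mathcal L_t\Phi(x)+\tilde{\mathcal L}_t\Psi(y)\big]\,\Pi(dx,dy).$$

For $\Pi$-almost every $(x,y)$ we have $\Phi(x)+\Psi(y)=\chi_R(|x-y|^2)$. At such a point, put $\lambda=\chi_R'(|x-y|^2)\in(0,1]$. By concavity of $\chi_R$, for all $x',y'$,
$$\Phi(x')-\Phi(x)+\Psi(y')-\Psi(y)\le\chi_R(|x'-y'|^2)-\chi_R(|x-y|^2)\le\lambda\big(|x'-y'|^2-|x-y|^2\big).$$
So $(x,y)$ is a contact point of $(\Phi/\lambda,\Psi/\lambda)$. Since $\lambda\le1$ and the right side of (11) is nonnegative, (11) also holds for $(\Phi,\Psi)$ at $(x,y)$.

With (12), this gives $D_R'\le\alpha\,(D+\eta_R)+h$ almost everywhere. Integrate in time and let $R\to\infty$, using (12) and dominated convergence. ∎

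The next lemma collects the routine facts needed to apply Lemma 3 and (3).

**Lemma 4.** *Let $f$ be any weak solution.*

*(a) For every $n\ge1$, $(f_t^{\otimes n})$ is a flow with generators $\sum_iL_{f_t,i}$.*

*(b) The law of Nanbu's system is a flow with generator $\mathcal L_{N,K}$.*

*(c) For $q\ge2$, $\int(1+|v|)^q\,df_t\le e^{C_qt}\int(1+|v|)^q\,df_0$.*

*Proof.* By (5) and (6),
$$|A^K\phi(v,v_*)|\le C\,\mathrm{Lip}(\phi)\,|v-v_*|^{1+\gamma}.\tag{13}$$
This gives the bound on the generators in (a) and (b), once second moments are locally bounded. With (2), it also shows that $t\mapsto f_t$ is weakly continuous.

(a) Let $A$ act on the $i$-th variable of a bounded Lipschitz $\Phi$. The result is continuous in $(x,v_*)$. Where $x_i\ne v_*$, this follows by choosing $e$ continuously near that point and using dominated convergence. Where $x_i=v_*$, it follows from (13). By (13), this function also grows at most linearly.

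Put $J(t_1,\dots,t_n)=\int\Phi\,d(f_{t_1}\otimes\dots\otimes f_{t_n})$. By (2) and Fubini's theorem, $J$ is a primitive in $t_i$ of
$$\int L_{f_{t_i},i}\Phi\;d(f_{t_1}\otimes\dots\otimes f_{t_n}).$$
This expression is continuous in $(t_1,\dots,t_n)$, because $f_t$ is weakly continuous with constant second moment. So $J$ is $C^1$, and the chain rule for $J(t,\dots,t)$ gives the claim.

(b) The total jump rate is at most $2\pi NK$. Hence the generator is bounded and the forward equation holds. Each jump at most doubles $|V_t|^2$, and the number of jumps is dominated by a Poisson variable. So $\mathbb E|V_t|^2$ is locally bounded.

(c) By truncation and dominated convergence, (2) holds for all Lipschitz $\phi$. Take $\phi(v)=\zeta(1+|v|)$, where $\zeta(s)=s\min(s,R)^{q-1}$.

Let $m=1+\max(|v|,|v_*|)$. Then $1+|v'|\le2m$ and $|v-v_*|^{1+\gamma}\le2m$. The Lipschitz constant of $\zeta$ on $[0,2m]$ is at most $C_q\zeta(m)/m$. By (5) and (6),
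$$|A\phi(v,v_*)|\le C_q\zeta(m)\le C_q\big(\phi(v)+\phi(v_*)\big).$$
Apply Gronwall's lemma in (2) and let $R\to\infty$. ∎

## 4. Proof of Theorem 1

Write $\Lambda_t=\Lambda(f_t)$. This is lower semicontinuous in $t$ and finite for almost every $t$.

**(a)** Apply Lemma 2(a) to $f_t$ and $g_t$, with $K=\infty$ and $w=v$. It gives (11) for the flows $(f_t)$ and $(g_t)$, with $\alpha=C\Lambda_t$, $S=CQ$, $\tilde S=0$ and $h=C\Lambda_tW_2^2(f_t,g_t)$. By Lemma 3,
$$W_2^2(f_t,g_t)\le W_2^2(f_0,g_0)+C\int_0^t\Lambda_s\,W_2^2(f_s,g_s)\,ds.$$
Gronwall's lemma proves (a).

**(b)** Let $\tilde F_t$ be the law of $V_t$, and put
$$U(t)=\frac1NW_2^2(f_t^{\otimes N},\tilde F_t),\qquad\bar\varepsilon_N=\sup_{t\le T}\varepsilon_N(f_t),\qquad\kappa=K^{1-2/\nu}.$$
For $x,y\in(\mathbb R^3)^N$, the triangle inequality gives
$$W_2^2(\mu_y,f_t)\le\frac2N|x-y|^2+2W_2^2(\mu_x,f_t).\tag{14}$$

At a contact point $(x,y)$, apply Lemma 2(b) with $f=f_t$ and $g=\mu_y$, and then use (14). This gives (11) for the flows $(f_t^{\otimes N})$ and $(\tilde F_t)$, with $\alpha=C\Lambda_t$, $\tilde S=0$ and
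$$S(x)=CN\Lambda_tW_2^2(\mu_x,f_t)+C\kappa\big(N+Nm_2(f_0)+|x|^2\big).$$
Since $U(0)=0$, Lemma 3 yields, for $t\le T$,
$$U(t)\le C\int_0^t\Lambda_s\big(U(s)+\bar\varepsilon_N\big)\,ds+CT\big(1+m_2(f_0)\big)\kappa.$$
By Gronwall's lemma,
$$U(t)+\bar\varepsilon_N\le e^{CI(T)}\Big(\bar\varepsilon_N+CT\big(1+m_2(f_0)\big)\kappa\Big).$$
Integrating (14) against an optimal coupling of $f_t^{\otimes N}$ and $\tilde F_t$ gives
$$\mathbb E\,W_2^2(\mu_{V_t},f_t)\le2\big(U(t)+\bar\varepsilon_N\big).\tag{15}$$
This proves the first claim of (b). The second follows from (3) and Lemma 4(c). ∎

This completes the proof of (X1) and (X2).

## 5. A by-product: Kac's system

Nothing above depends on this section. In Kac's system both colliding particles jump. Let $y^{ij}$ be $y$ with $(y_i,y_j)$ replaced by $(y_i+c_{y_i-y_j},\,y_j-c_{y_i-y_j})$, and put $A_{ij}\Psi(y)=\iint[\Psi(y^{ij})-\Psi(y)]$.

A solution of Kac's master equation is a weakly continuous family $(P_t)$ of symmetric laws in $\mathcal P_2((\mathbb R^3)^N)$, with constant second moment, such that for all bounded Lipschitz $\Psi$,
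$$\int\Psi\,dP_t=\int\Psi\,dP_0+\frac1N\sum_{i<j}\int_0^t\!\!\int A_{ij}\Psi\,dP_s\,ds.$$

**Theorem 2.** *Let $f$ be as in Theorem 1, with $m_q(f_0)<\infty$ for some $q>4$. For $N\ge2$, every such solution with $P_0=f_0^{\otimes N}$ satisfies*
$$\sup_{t\le T}\int W_2^2(\mu_y,f_t)\,P_t(dy)\le C_{T,q,f}\,N^{-1/3}.$$

Compared with the rate in [13], this removes the term $N^{-\ell(q,\gamma)}$ and the Fisher information hypothesis, and it needs fewer moments. The idea of working with a block of $n\ll N$ particles comes from Cortez and Fontbona [2].

*Proof.* Fix $1\le n\le N/2$. Let $V\sim P_t$ and $V'=(V^1,\dots,V^n)$. Let $\tilde F_t$ be the law of $V'$, and put $U(t)=\frac1nW_2^2(f_t^{\otimes n},\tilde F_t)$. Let $g_{t,y}\in\mathcal P_2$ be a version of the conditional law of $V^{n+1}$ given $V'=y$.

By symmetry and the continuity argument of Lemma 4(a), $(\tilde F_t)$ is a flow with generators
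$$\tilde{\mathcal L}_t\Psi(y)=\Big(1-\frac nN\Big)\sum_{i\le n}L_{g_{t,y},i}\Psi(y)+\frac1N\sum_{i<j\le n}A_{ij}\Psi(y).$$
The measure $g_{t,V'}$ is the conditional mean, given $V'$, of the empirical measure of $(V^{n+1},\dots,V^{2n})$. Convexity of $W_2^2(\cdot,f_t)$, symmetry, and the argument for (15) therefore give
$$\int W_2^2(g_{t,y},f_t)\,\tilde F_t(dy)\le\mathbb E\,W_2^2(\mu_{V'},f_t)\le2\big(U(t)+\bar\varepsilon_n\big).\tag{16}$$

At a contact point $(x,y)$, write $\sum_iL_{f_t,i}\Phi(x)+\tilde{\mathcal L}_t\Psi(y)$ as
$$\Big(1-\frac nN\Big)\sum_i\big[L_{f_t,i}\Phi(x)+L_{g_{t,y},i}\Psi(y)\big]+\frac nN\sum_iL_{f_t,i}\Phi(x)+\frac1N\sum_{i<j\le n}A_{ij}\Psi(y).$$
Lemma 2(b) with $K=\infty$ bounds the first term. For the other two, use (10) with $y'=y$ and with $x'=x$, respectively. By (6),
$$L_{f_t,i}\Phi(x)\le C\big(1+m_2(f_0)+|x_i|^2+|y_i|^2\big),$$
$$A_{ij}\Psi(y)\le C\big(1+|x_i|^2+|x_j|^2+|y_i|^2+|y_j|^2\big).$$
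So these two terms contribute at most $C\frac nN\big(n+n\,m_2(f_0)+|x|^2+|y|^2\big)$.

Lemma 3 and (16) now give, for $t\le T$,
$$U(t)\le C\int_0^t\Lambda_s\big(U(s)+\bar\varepsilon_n\big)\,ds+CT\big(1+m_2(f_0)\big)\frac nN.$$
By Gronwall's lemma, (3) and Lemma 4(c), we get $U(t)+\bar\varepsilon_n\le C_{T,q,f}\,(n^{-1/2}+n/N)$.

Finally, $\mu_V$ is the average of the empirical measures of all $n$-element subsets of the particles. Convexity, symmetry and (16) give $\mathbb E\,W_2^2(\mu_V,f_t)\le2(U(t)+\bar\varepsilon_n)$. Take $n=\lfloor(N/2)^{2/3}\rfloor$. ∎

## References

1. A. Alfonsi, J. Corbetta, B. Jourdain, Evolution of the Wasserstein distance between the marginals of two Markov processes, *Bernoulli* 24 (2018); arXiv:1606.02994.
2. R. Cortez, J. Fontbona, Quantitative uniform propagation of chaos for Maxwell molecules, *Comm. Math. Phys.* 357 (2018).
3. J. Fontbona, H. Guérin, S. Méléard, Measurability of optimal transportation and convergence rate for Landau type interacting particle systems, *Probab. Theory Related Fields* 143 (2009).
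4. N. Fournier, H. Guérin, On the uniqueness for the spatially homogeneous Boltzmann equation with a strong angular singularity, *J. Stat. Phys.* 131 (2008).
5. N. Fournier, A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, *Probab. Theory Related Fields* 162 (2015), 707–738.
6. N. Fournier, M. Hauray, Propagation of chaos for the Landau equation with moderately soft potentials, *Ann. Probab.* 44 (2016).
7. N. Fournier, S. Mischler, Rate of convergence of the Nanbu particle system for hard potentials and Maxwell molecules, *Ann. Probab.* 44 (2016); arXiv:1302.5810.
8. N. Fournier, S. Mischler, Propagation of chaos for the homogeneous Boltzmann equation with moderately soft potentials, arXiv:2512.24065.
9. N. Fournier, C. Mouhot, On the well-posedness of the spatially homogeneous Boltzmann equation with a moderate angular singularity, *Comm. Math. Phys.* 289 (2009).
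10. N. Fournier, L. Xu, On the equivalence between some jumping SDEs with rough coefficients and some non-local PDEs, arXiv:1611.06341.
11. F. Golse, C. Mouhot, T. Paul, On the mean field and classical limits of quantum mechanics, *Comm. Math. Phys.* 343 (2016).
12. M. Hauray, P.-E. Jabin, Particle approximation of Vlasov equations with singular forces: propagation of chaos, *Ann. Sci. Éc. Norm. Supér.* 48 (2015).
13. C. Liu, L. Xu, A. Zhang, Quantitative propagation of chaos for the Boltzmann equation with moderately soft potentials, arXiv:2607.13825.
14. H. Tanaka, Probabilistic treatment of the Boltzmann equation of Maxwellian molecules, *Z. Wahrsch. Verw. Gebiete* 46 (1978).
15. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
16. L. Xu, Uniqueness and propagation of chaos for the Boltzmann equation with moderately soft potentials, *Ann. Appl. Probab.* 28 (2018), 1136–1189; arXiv:1605.09220.
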